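# Belyi Pairs and R-charges: a Universal Bound for Toric CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimer model of a toric CFT gives the torus two complex structures: $\tau_B$, from its Belyi pair, and $\tau_R$, from $a$-maximization. They were conjectured to be equal, and this is known to be false. We prove that the conjecture nevertheless holds up to a universal error. For every consistent dimer without mass terms, the hyperbolic distance between $\tau_B$ and $\tau_R$ is less than $1$. For toric phases of orbifolds of the conifold, the optimal bound is $\frac12\log 3$. We also show that the toric diagram, measured in the Belyi metric, obeys a sharp inequality between diameter and area. This bounds the motion of $\tau_B$ under Seiberg duality and determines when the Belyi curve degenerates.

## 1 Introduction

The gauge theory on D3-branes at a toric Calabi–Yau threefold singularity is specified by a dimer, a bipartite graph on $\mathbb T^2$ [1]. Its faces are gauge groups, its edges are chiral fields and its nodes are superpotential terms. The $R$-charges selected by $a$-maximization [2] can be read as angles [3], and they then define a flat torus with modular parameter $\tau_R$.

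Jejjala, Ramgoolam and Rodriguez-Gomez [4] treated the same graph as a dessin d'enfant. The resulting Belyi curve has a modular parameter $\tau_B$. They found $\tau_B=\tau_R$ for $\mathbb C^3$, the conifold and the covers of these two dimers, and conjectured that equality always holds.

The second phase of $L^{2,2,2}$ turned out to be a counterexample [5]. It was also shown that $\tau_R$ is invariant under Seiberg duality [6], which $\tau_B$ is not. A third complex structure, defined by the Calabi–Yau metric, was compared with $\tau_R$ in [7]. Many further Belyi pairs, including that of the suspended pinch point, were computed in [8], and the subject is reviewed in [9]. To our knowledge, no relation between $\tau_B$ and $\tau_R$ valid for all toric CFTs has been established.

This paper gives such a relation. We express both parameters in the same homology basis and let $d$ be the distance on the upper half plane with metric $|d\tau|/\operatorname{Im}\tau$. Two-valent nodes are mass terms and are assumed to have been integrated out.

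**Theorem 1.** *For every consistent dimer whose nodes have valence at least three,*
$$
\cosh d(\tau_B,\tau_R)<\frac{8}{3\sqrt3}.
$$
*Equivalently, $d(\tau_B,\tau_R)<\log\frac{8+\sqrt{37}}{3\sqrt3}\approx0.997$.*

The bound does not depend on the singularity, the toric phase or the number of gauge groups. It is within a factor of two of the best possible, because we exhibit dimers for which the distance tends to $\frac12\log3\approx0.549$. That value is optimal among all phases of conifold orbifolds (Theorem 3). We also prove a sharp inequality relating $\tau_B$ directly to the toric diagram (Theorem 2).

No Belyi map needs to be computed. We use the description of a Belyi curve by equilateral triangles [10], and the standard method of estimating periods by Dirichlet energies on a triangulation [11]. The input from $a$-maximization is Gulotta's lower bound on the central charge [12], which comes from the Blaschke–Santaló inequality.

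Section 2 recalls the two complex structures, and Section 3 derives the basic energy estimate. Theorem 1 is proved in Section 4. Section 5 concerns the toric diagram and Seiberg duality, and Section 6 treats conifold orbifolds. Section 7 lists what remains open. The Appendix proves an elementary inequality for triangles.

## 2 Toric CFTs and their two complex structures

### 2.1 Dimers and R-charges

Consider a dimer with $V$ nodes, $E$ edges and $F$ faces, so that $V-E+F=0$. From now on every node has valence at least three. The dual graph is the periodic quiver.

Two perfect matchings $M,M'$ define a height function on the faces of the universal cover. It jumps by $1_M(e)-1_{M'}(e)$ when the edge $e$ is crossed with the black node on the left. Its periods form a class in $H^1(\mathbb T^2,\mathbb Z)$. The toric diagram $P$ is the convex hull of these classes, with $M'$ held fixed. We write $K$ for its area, normalized so that the lattice has covolume one.

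Trial $R$-charges satisfy
$$
\sum_{e\ \text{at a node}}R_e=2,\qquad \sum_{e\ \text{around a face}}(1-R_e)=2. \tag{1}
$$
A dimer is consistent when it is properly ordered in the sense of [12]. This is equivalent to the usual conditions on zig-zag paths, and to the existence of a positive solution of (1) [13]. Summing the second equation over faces gives $\sum_e(1-R_e)=F$. The central charge, divided by $N^2$, is therefore
$$
a=\frac9{32}\Big(F+\sum_e(R_e-1)^3\Big)=\frac9{32}\sum_e b(R_e),\qquad b(R)=R(1-R)(2-R). \tag{2}
$$

We use three known facts about consistent dimers.

**(a)** $F=2K$ [12, Theorems 3.1 and 3.3].

**(b)** Each corner $p_i$ of $P$ carries a unique perfect matching, and each edge belongs to at least one of these [12, Lemma 3.2 and Theorem 3.7]. The superconformal charge $R_e$ is the sum of weights $\phi_i$ over the corner matchings containing $e$ [14]. The weights maximize $\sum_{i<j<k}\operatorname{Area}(p_ip_jp_k)\,\phi_i\phi_j\phi_k$ subject to $\phi_i\ge0$ and $\sum_i\phi_i=2$. The maximizer is unique and has every $\phi_i>0$ [15]. In particular, every $R_e$ is positive.

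**(c)** At the maximum, $a>27K/(8\pi^2)$ [12, Theorem 4.1].

### 2.2 The Belyi torus

The preimages of the upper and lower half planes under the Belyi map are triangles. Each has a black node, a white node and a face centre as its vertices. Map each half plane conformally onto an equilateral triangle. By Schwarz reflection, $\tau_B$ is the complex structure of the surface glued from these equilateral triangles [10].

The two triangles adjacent to a dimer edge form a rhombus, whose long diagonal is the corresponding arrow of the periodic quiver. Cutting along all arrows leaves one piece for each node, which we call its *star*. The star of a node of valence $k$ consists of $k$ isosceles triangles with apex angle $2\pi/3$ at the node. For $k=3$ it is a flat equilateral triangle.

### 2.3 The R-torus

For each node, inscribe a polygon in the unit circle so that the side dual to $e$ cuts off an arc $\pi R_e$. This is possible by (1) and the positivity of the charges. Glue the polygons along corresponding sides.

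The angle between consecutive sides $e,e'$ is $\pi-\frac\pi2(R_e+R_{e'})$. By the second equation in (1), these angles sum to $2\pi$ at every vertex of the quiver. We obtain a flat torus, with modular parameter $\tau_R$ and area $\mathcal A$.

When all $R_e<1$, joining the centres of adjacent polygons gives the isoradial dimer of [3, 4]. The construction by polygons also covers phases with some $R_e\ge1$ [13].

### 2.4 The basic example: $\mathcal N=4$ SYM

For $\mathbb C^3$ there are two trivalent nodes and all $R_e=2/3$. Both tori consist of two equilateral triangles, so $\tau_B=\tau_R=e^{i\pi/3}$.

Other trial charges replace the triangles of the $R$-torus by triangles of arbitrary shape, and so produce every point of the upper half plane. Any bound on $d(\tau_B,\tau_R)$ must therefore use $a$-maximization.

## 3 Dirichlet energy on the Belyi curve

Let $\xi\in H^1(\mathbb T^2,\mathbb R)$ have periods $u,v$ along the basis cycles. Among functions $f$ on the universal cover with these periods, the Dirichlet energy $D(f)=\int_{\mathbb T^2}|\nabla f|^2$ is least for a linear function. In the complex structure $\tau$, the minimum is
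$$
\|\xi\|_\tau^2=\frac{|v-\tau u|^2}{\operatorname{Im}\tau}. \tag{3}
$$
This quadratic form has determinant one. The eigenvalues of $\|\cdot\|_\tau^2$ relative to $\|\cdot\|_{\tau'}^2$ are $e^{\pm d(\tau,\tau')}$. By $SL(2,\mathbb R)$ invariance it suffices to check this for $\tau'=i$ and imaginary $\tau$, where it is immediate.

We write $\|\cdot\|_B$ for the norm at $\tau_B$ and call it the *Belyi metric*. Since $D$ is conformally invariant, it can be computed on the surface of Section 2.2. For vector-valued functions, we sum energies and squared norms over the components.

An affine function on an equilateral triangle, with vertex values $h_1,h_2,h_3$, has energy
$$
D_\triangle(h_1,h_2,h_3)=\frac1{2\sqrt3}\sum_{i<j}|h_i-h_j|^2. \tag{4}
$$
The following lemma lets us treat nodes of higher valence as if they were built from such triangles.

**Lemma 1.** *Let $h$ be an $\mathbb R^m$-valued function on the faces of the universal cover of the dimer, with periods $\xi$. The polygons of the periodic quiver can be divided by diagonals into $2F$ triangles $T$ so that*
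$$
\|\xi\|_B^2\le\sum_TD_\triangle(h|_T). \tag{5}
$$

*Proof.* Any such division has $\sum_{\rm nodes}(k-2)=2E-2V=2F$ triangles. Extend $h$ linearly along the arrows. It suffices to extend it continuously over each star, with energy at most the sum of (4) over some triangulation of the corresponding polygon. For $k=3$ the affine extension does this.

Let $k\ge4$, and let $h_1,\dots,h_k$ be the values at the corners of the star. Subtracting a constant, we may assume $\sum_jh_j=0$. After rescaling, the $j$-th isosceles triangle has Euclidean coordinates
$$
(X,Y)=(rt,\ r/\sqrt3),\qquad 0\le r\le1,\quad -1\le t\le1 .
$$
On this triangle put
$$
f=r^{2/3}(\mu+t\delta),\qquad \mu=\tfrac12(h_j+h_{j+1}),\quad \delta=\tfrac12(h_{j+1}-h_j).
$$
These functions agree along common sides and have the required boundary values. Their derivatives are
$$
\partial_Xf=r^{-1/3}\delta,\qquad \partial_Yf=\frac{r^{-1/3}}{\sqrt3}\,(2\mu-t\delta),
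$$
and $dX\,dY=r\,dr\,dt/\sqrt3$. The energy on the $j$-th triangle is therefore
$$
\frac1{\sqrt3}\Big(2|\mu|^2+\frac53|\delta|^2\Big)\le\frac1{\sqrt3}\big(|h_j|^2+|h_{j+1}|^2\big), \tag{6}
$$
with strict inequality unless $\delta=0$. Summing over $j$, the star has energy at most
$$
\frac2{\sqrt3}\sum_j|h_j|^2=\frac1{2\sqrt3}\cdot\frac4k\sum_{i<j}|h_i-h_j|^2. \tag{7}
$$

Now consider the $k$ fan triangulations of the polygon, each drawn from one corner. A side belongs to one triangle of every fan. A diagonal occurs in two of the fans, and in two triangles of each. The average of $\sum_TD_\triangle$ over the fans is thus
$$
\frac1{2\sqrt3}\Big(\sum_{\rm sides}|h_i-h_j|^2+\frac4k\sum_{\rm diagonals}|h_i-h_j|^2\Big).
$$
Since $k\ge4$, this is at least (7). Some fan therefore has the required property. ∎

## 4 Belyi complex structure and R-charges

We prove Theorem 1 by applying Lemma 1 to the $R$-torus. The central charge then prevents too many of the resulting triangles from being thin.

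### 4.1 Comparing the two tori

Let $h\in\mathbb R^2$ be the position of a quiver vertex in the universal cover of the $R$-torus. Its two components have period classes $\xi_1,\xi_2$. In the complex structure $\tau_R$ these are orthogonal, and each has squared norm $\mathcal A$. Taking the trace of the Belyi form in this basis gives
$$
\|\xi_1\|_B^2+\|\xi_2\|_B^2=2\mathcal A\cosh d(\tau_B,\tau_R).
$$

The triangles supplied by Lemma 1 tile the $R$-torus, and each is inscribed in a unit circle. If its angles are $x,y,z$, its sides are $2\sin x$, $2\sin y$, $2\sin z$ and its area is $2\sin x\sin y\sin z$. Hence (5) becomes
$$
\cosh d(\tau_B,\tau_R)\le\frac{\sum_T(\sin^2x+\sin^2y+\sin^2z)}{2\sqrt3\,\sum_T\sin x\sin y\sin z}. \tag{8}
$$

### 4.2 The central charge as a sum over triangles

The sides of a triangle cut off arcs $\pi R_1=2x$, $\pi R_2=2y$, $\pi R_3=2z$, with $R_1+R_2+R_3=2$. Under this constraint the cubic $b$ of (2) satisfies
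$$
b(R_1)+b(R_2)+b(R_3)=3R_1R_2R_3 .
$$
To see this, let $e_2,e_3$ be the elementary symmetric functions of the $R_i$. Then $\sum R_i^2=4-2e_2$ and $\sum R_i^3=8-6e_2+3e_3$, and the identity follows from $b(R)=2R-3R^2+R^3$.

Sum the identity over all triangles. An arrow $e$ contributes $b(R_e)$ twice. A diagonal cuts off complementary arcs in its two triangles, so it contributes $b(R)+b(2-R)=0$. By (2),
$$
\sum_Txyz=\frac{\pi^3}{12}\sum_eb(R_e)=\frac{8\pi^3}{27}\,a .
$$
Facts (a) and (c) now give
$$
\sum_Txyz>\pi K=\frac\pi4\cdot2F. \tag{9}
$$
Thus the product of the angles exceeds $\pi/4$ on average over the $2F$ triangles.

### 4.3 The universal bound

The remaining ingredient concerns a single triangle. Its proof is in the Appendix.

**Lemma 2.** *If $x,y,z>0$ and $x+y+z=\pi$, then*
$$
\sin^2x+\sin^2y+\sin^2z+3\Big(xyz-\frac\pi4\Big)<\frac{16}3\sin x\sin y\sin z .
$$

Sum this over the $2F$ triangles. The terms $xyz-\pi/4$ have positive sum by (9), so
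$$
\sum_T(\sin^2x+\sin^2y+\sin^2z)<\frac{16}3\sum_T\sin x\sin y\sin z .
$$
Substituting in (8) gives $\cosh d(\tau_B,\tau_R)<8/(3\sqrt3)$. This proves Theorem 1. ∎

In particular, in every $SL(2,\mathbb Z)$ frame,
$$
e^{-1}<\frac{\operatorname{Im}\tau_B}{\operatorname{Im}\tau_R}<e .
$$
The proof also applies to any positive trial charges for which $a\ge27F/(16\pi^2)$.

## 5 Belyi complex structure and the toric diagram

The toric diagram lies in $H^1(\mathbb T^2,\mathbb R)$, so it can be measured in the Belyi metric. Its area is still $K$, because (3) has determinant one. Let $\Delta$ be its diameter.

**Theorem 2.** *For every consistent dimer whose nodes have valence at least three,*
$$
\Delta^2\le\frac4{\sqrt3}\,K. \tag{10}
$$
*Equality holds exactly for honeycomb dimers, that is, for $\mathbb C^3$ and its abelian orbifolds.*

*Proof.* The diameter is attained between two corners of $P$. Let $h$ be the height function of the corresponding pair of perfect matchings. Each matching has one edge at a given node, so around that node $h$ takes at most two values, which differ by $1$. Every triangle in Lemma 1 then has $D_\triangle\le1/\sqrt3$. Hence
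$$
\Delta^2\le\frac{2F}{\sqrt3}=\frac{4K}{\sqrt3}.
$$

Suppose that equality holds. The extension $f$ in Lemma 1 must then minimize the energy, and every star must have energy $(k-2)/\sqrt3$. For $k\ge4$ this is impossible, since either (6) is strict somewhere or $f$ is constant on the star. So all nodes are trivalent, and $|df|$ is a nonzero constant in the metric of equilateral triangles.

As a minimizer, $df$ is harmonic, so it also has constant length in the smooth flat metric of the Belyi curve. The two metrics are conformal, and must therefore be proportional. There are then no conical points, so every face is a hexagon.

Conversely, in a honeycomb take two of the three matchings made of parallel edges. Their height function extends to a linear function with energy $1/\sqrt3$ on every triangle, which gives equality. ∎

Behrend [16] proved that every planar convex body has an affine image satisfying (10), and that triangles allow no smaller constant. Theorem 2 says that the Belyi curve of any toric phase produces such an image of the toric diagram.

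### 5.1 Seiberg duality

Seiberg duality preserves $P$ but can change $\tau_B$. The total change is bounded, however many dualities are performed.

**Corollary 1.** *For any two toric phases with the same toric diagram,*
$$
d(\tau_B,\tau_B')\le2\log\cot\frac{\sqrt3}4\approx1.54 .
$$

*Proof.* Put $\rho^2=4K/\sqrt3$ and $d=d(\tau_B,\tau_B')$. By Theorem 2, the difference body $P-P$ lies in the disc of radius $\rho$ for each of the two Belyi metrics.

After an area-preserving linear map, these discs are ellipses with semi-axes $(\rho e^{d/4},\rho e^{-d/4})$ and $(\rho e^{-d/4},\rho e^{d/4})$. Their intersection has area $4\rho^2\arctan e^{-d/2}$. By the Brunn–Minkowski inequality, $P-P$ has area at least $4K$. Hence $\arctan e^{-d/2}\ge\sqrt3/4$. ∎

### 5.2 Degeneration of the Belyi curve

For a primitive lattice vector $\nu$, put $w_\nu=\max_{p,p'\in P}\det(\nu,p-p')$. The lattice width of $P$ is $w=\min_\nu w_\nu$.

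**Corollary 2.** *If $\tau_B$ is taken in the standard fundamental domain, then*
$$
\frac{\sqrt3}4\,\frac K{w^2}\le\operatorname{Im}\tau_B\le\frac4{\sqrt3}\,\frac K{w^2}.
$$

*Proof.* By (3), a shortest nonzero lattice vector $\nu$ has $\|\nu\|_B^2=1/\operatorname{Im}\tau_B$. For this vector, $w\le w_\nu\le\Delta\|\nu\|_B$, and (10) gives the upper bound.

Next choose $\nu$ with $w_\nu=w$. In the Belyi metric, $P$ fits in a rectangle with sides $\Delta$ and $w/\|\nu\|_B$. Therefore
$$
\frac1{\operatorname{Im}\tau_B}\le\|\nu\|_B^2\le\frac{\Delta^2w^2}{K^2}\le\frac{4w^2}{\sqrt3\,K}. \qquad ∎
$$

Along any sequence of toric CFTs, the $j$-invariant of the Belyi curve thus tends to infinity exactly when $K/w^2$ does. In that case $\log|j|$ is comparable to $K/w^2$.

## 6 Orbifolds of the conifold

These are the singularities whose toric diagram is a parallelogram. Each has a phase with $\tau_B=\tau_R$ [4], and the counterexample of [5] is another phase of one of them. For this family we can find the optimal bound.

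**Theorem 3.** *If $P$ is a parallelogram, then every toric phase satisfies*
$$
d(\tau_B,\tau_R)\le\tfrac12\log3 .
$$
*No smaller constant holds for all such phases, even modulo $SL(2,\mathbb Z)$.*

### 6.1 The upper bound

The cubic in fact (b) is symmetric in the four weights. Its unique maximizer is therefore $\phi_i=1/2$, and every $R_e$ is a positive multiple of $1/2$.

The angles of each triangle in (8) are then positive multiples of $\pi/4$, so they are $(\pi/4,\pi/4,\pi/2)$. Equation (8) gives
$$
\cosh d\le\frac2{\sqrt3}=\cosh\big(\tfrac12\log3\big).
$$

### 6.2 Phases which approach the bound

Take $L^{n,n,n}$, whose toric diagram is the $n\times1$ rectangle. Its toric phases include the elliptic models with $n$ NS5-branes and $n$ rotated NS5-branes on a circle [17]. We choose the ordering in which branes of the same kind are adjacent.

The gauge groups are labelled by $i\in\mathbb Z_{2n}$. There are bifundamentals $A_i:i\to i+1$ and $B_i:i+1\to i$, and an adjoint $\Phi_i$ for each $i\ne0,n$. The superpotential is
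$$
\begin{aligned}
W={}&\sum_{i=1}^{n-1}\operatorname{Tr}\Phi_i(A_iB_i-B_{i-1}A_{i-1})-\sum_{i=n+1}^{2n-1}\operatorname{Tr}\Phi_i(A_iB_i-B_{i-1}A_{i-1})\\
&+\operatorname{Tr}A_0B_0B_{-1}A_{-1}-\operatorname{Tr}A_nB_nB_{n-1}A_{n-1}.
\end{aligned}
$$
For $n=2$ this is the counterexample of [5].

The charges $R(A_i)=R(B_i)=1/2$ and $R(\Phi_i)=1$ solve (1), so the dimer is consistent. They are the superconformal charges, since they are the only positive multiples of $1/2$ that give every term of $W$ charge two.

In the periodic quiver each $\Phi_i$ is a closed loop. These loops are homologous, and we take their class as the first basis cycle. Cut each of the two quadrilaterals along the diagonal joining its two copies of the vertex $0$ or $n$. The torus is then a stack of $2n$ cylinders, each made of two triangles.

In the $R$-torus each triangle is right isosceles, with hypotenuse of length $2$ along the loop. Each cylinder has circumference $2$ and height $1$, so
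$$
\operatorname{Im}\tau_R=n .
$$

In the Belyi torus, $2n-4$ of the cylinders consist of two trivalent stars, that is, of two equilateral triangles. Each of these is flat, with ratio of height to circumference $\sqrt3/2$.

Consider the harmonic form with periods $(1,\operatorname{Re}\tau_B)$. By (3) its energy is $\operatorname{Im}\tau_B$. Its integral around each cylinder is $1$, so by the Cauchy–Schwarz inequality it has energy at least $\sqrt3/2$ on each of the $2n-4$ flat cylinders. Thus $\operatorname{Im}\tau_B\ge\sqrt3\,(n-2)$, and for $n\ge3$,
$$
d(\tau_B,\tau_R)\ge\log\frac{\operatorname{Im}\tau_B}{\operatorname{Im}\tau_R}\ge\frac12\log3+\log\Big(1-\frac2n\Big). \tag{11}
$$

Both imaginary parts exceed $1$, so each is the largest in its $SL(2,\mathbb Z)$ orbit. The logarithm of this largest value is a $1$-Lipschitz function of $\tau$. Hence (11) also bounds the distance between the two orbits. Letting $n\to\infty$ completes the proof of Theorem 3. ∎

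## 7 Summary and outlook

We have shown that the Belyi curve and the $R$-torus of every toric CFT lie within a fixed distance of each other. Taking the supremum over all consistent dimers without mass terms,
$$
\frac12\log3\ \le\ \sup\,d(\tau_B,\tau_R)\ \le\ \log\frac{8+\sqrt{37}}{3\sqrt3}.
$$
The link between the two structures is the central charge, which fixes the average product of the angles in the triangulated $R$-torus. We have also shown that the toric diagram alone confines $\tau_B$ to a region of universally bounded diameter.

We have not determined the exact value of the supremum, nor the optimal constant in Corollary 1. A classification of the dimers with $\tau_B=\tau_R$ also remains open. A related problem is to describe, for a given singularity, the set of values of $\tau_B$ taken by all phases of all its orbifolds, viewed in a common frame. Theorem 2 places this set in a finite intersection of horodiscs, one for each pair of corners of the toric diagram.

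## Appendix: An inequality for triangles

We prove Lemma 2. Let $G$ be its right side minus its left side. Take $z$ to be the smallest angle, and write $x,y=\frac{\pi-z}2\pm\delta$. Then
$$
0<z\le\frac\pi3,\qquad |\delta|\le\frac32\Big(\frac\pi3-z\Big).
$$
Using $2\sin x\sin y=\cos2\delta+\cos z$ and $\sin^2x+\sin^2y=1+\cos z\cos2\delta$, we find
$$
G=g(z)+3z\delta^2-(1-\cos2\delta)\Big(\frac83\sin z-\cos z\Big),
$$
where
$$
g(z)=\frac83\sin z+\frac43\sin2z+\frac12\cos2z-\cos z-\frac32+\frac{3\pi}4-\frac34z(\pi-z)^2 .
$$
We show that $G>g-0.02$ and that $g>0.02$.

**The dependence on $\delta$.** Since $0\le1-\cos2\delta\le2\delta^2$, we have
$$
G\ge g(z)-\delta^2\max(q(z),0),\qquad q(z)=\frac{16}3\sin z-2\cos z-3z .
$$
On $[0,\pi/3]$, the derivative $q'=\frac{16}3\cos z+2\sin z-3$ is concave and positive at both ends, so it is positive throughout. It is at most $\sqrt{292}/3-3<2.7$. Moreover
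$$
q(0.78)<3.751-1.421-2.34<0 .
$$
Thus $G\ge g$ for $z\le0.78$. For larger $z$,
$$
g-G\le2.7\,(z-0.78)\cdot\frac94\Big(\frac\pi3-z\Big)^2\le0.9\Big(\frac\pi3-0.78\Big)^3<0.02 .
$$

**The isosceles case.** The derivatives of $g$ are
$$
\begin{aligned}
g'&=\tfrac83(\cos z+\cos2z)-\sin2z+\sin z-\tfrac34(\pi-z)(\pi-3z),\\
g''&=-\tfrac83\sin z-\tfrac{16}3\sin2z-2\cos2z+\cos z+3\pi-\tfrac92z,\\
g'''&=-\tfrac83\cos z-\tfrac{32}3\cos2z+4\sin2z-\sin z-\tfrac92 .
\end{aligned}
$$
Substitution gives
$$
g(0.4)>0.023,\qquad -0.007<g'(0.4)<0,\qquad 0<g''(0.6)<0.35,
$$
$$
g(0.6)>0.053,\qquad g(\pi/3)>0.125 .
$$

On $[0,\pi/4]$ we have $g'''<0$, because $4\sin2z<9/2$ and the other terms are nonpositive. So $g''$ decreases on this interval, and $g$ is convex on $[0,0.6]$. There it lies above its tangent at $0.4$, which gives
$$
g>0.023-0.007\cdot0.2>0.02 .
$$

On $[0.6,\pi/4]$ we have $g''<0.35$. On $[\pi/4,\pi/3]$, bounding each term separately gives
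$$
g''\le-\frac{4\sqrt2}3-\frac{8\sqrt3}3+1+\frac{\sqrt2}2+\frac{15\pi}8<1.1 .
$$
Hence $g''<1.1$ on $[0.6,\pi/3]$, an interval of length less than $0.45$. Comparing $g$ with the chord through its endpoint values,
$$
g>0.053-\frac{1.1}8(0.45)^2>0.02 .
$$
Therefore $G>0$. ∎
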